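\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T2A,T1]{fontenc}
\usepackage[bookmarks=false]{hyperref}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\D}{\mathalpha}{cyrillic}{196}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathscr A}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Marked point processes of non stationary sequences]{A short proof of the convergence of marked point processes of non stationary sequences}
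\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freitas, Freitas, Magalh\~aes and Vaienti on the convergence of marked point processes of rare events to a compound Poisson process, for non stationary sequences. It rests on a sum that telescopes along each cluster of exceedances, and it shows that their hypothesis on long clusters can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

An observable evaluated along the orbits of a chaotic system produces a stochastic process. When the system loses memory quickly, this process obeys many of the limit laws of independent sequences, both for averages and for extremes (see \cite{LFFF16}). One notable difference is that very high observations may come in clusters. Point processes describe this well. In the limit, the clusters arrive at the times of a Poisson process and each carries a mark that measures its impact, such as the number of exceedances, the sum of the excesses or the largest excess.

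For stationary processes of dynamical origin, compound Poisson limits were obtained in \cite{FFT13} for the number of exceedances and in \cite{FFM18} for the other two marks. Sequential and random dynamical systems lead to non stationary processes. For these, the law of the maximum was found in \cite{FFV17}, building on \cite{H86}. Freitas, Freitas, Magalh\~aes and Vaienti then proved a general convergence theorem for marked point processes \cite[Theorem~2.1]{FFMV}. It assumes a mixing condition, a condition on short returns and a condition, $U\!LC_q$, which makes long clusters unlikely. Later work, under different hypotheses, includes point processes that record entire clusters of stationary sequences \cite{FFT20} and quenched laws for the number of visits to a target \cite{AFGV25,AHV24}. We know of no other proof of the theorem of \cite{FFMV}.

The purpose of this paper is to give a simpler one. The original argument, like that of \cite{FFM18}, works with distribution functions. It sorts the clusters by size, approximates the law of the mass of a block in three steps, and passes to Laplace transforms by a multidimensional Stieltjes integration by parts. It then opens time gaps between the blocks, factorises by a double induction and closes the gaps again. We use instead an identity that holds for each realisation. Averaging the indicators of the events in the mixing condition against the density $y\e^{-yx}$ assigns a weight to each exceedance, and these weights telescope: a cluster with mark $m$ has total weight exactly $1-\e^{-ym}$, however long it is. This leads directly to a linear recursion for the joint Laplace transform, whose solution is the required exponential. The length of a cluster never enters, so $U\!LC_q$ is not needed.

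Several ingredients are borrowed. The blocks are those of \cite{H86,FFV17}. Removing one block at a time is how maxima are treated in \cite{C01,FFV17}. The expectations of our weights already occur in \cite[Corollary~3.1]{FFMV}; the point here is to compute with them before taking expectations. Writing a functional of a cluster through the difference of its values with and without the first observation is a known device for stationary sequences \cite{Y00,S03}, and it is applied to Laplace functionals in \cite{BS09}.

In Section~\ref{sec:setting} we introduce the processes and the conditions, state the theorem and compare it with the original statement, in which two misprints have to be corrected. Section~\ref{sec:proof} contains the proof. All references to \cite{FFMV} are to its arXiv version of April 2019.

\section{The setting and statement of results}
\label{sec:setting}

Let $X_0,X_1,\ldots$ be random variables with values in $[-\infty,\infty)$, not necessarily stationary. The example to have in mind is $X_i=\varphi\circ T_i\circ\cdots\circ T_1$, for maps $T_j$ and an observable $\varphi$. Given real thresholds $u_{n,i}$, we say that $i$ is an \emph{exceedance} when $U_{n,i}:=\{X_i>u_{n,i}\}$ occurs, and we put $p_{n,i}:=\p(U_{n,i})$. Sums over times always run over $\N_0$. We assume that there is $\tau>0$ such that, for all $H\in\N$ and $b>0$,
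\begin{equation}
\label{eq:levels}
\bar F_{n,\max}(H):=\max_{i<Hn}p_{n,i}\to0
\qquad\text{and}\qquad
\sum_{i<bn}p_{n,i}\to b\tau ,\qquad\text{as } n\to\infty .
\end{equation}
Let $F^*_{H,n}:=\sum_{i<Hn}p_{n,i}$ and $v_n:=n/F^*_{1,n}$. Then $v_n\sim n/\tau$ and, by monotonicity of the partial sums,
\begin{equation}
\label{eq:clock}
\sum_{i<v_nb}p_{n,i}\to b\qquad\text{for every } b>0 .
\end{equation}

\subsection{Random measures and weak convergence}
\label{subsec:measures}

Let $\cS$ be the family of bounded intervals $[a,b)\subset[0,\infty)$. Suppose that $M$ assigns a non-negative random variable to each element of $\cS$. For disjoint $I_1,\ldots,I_\varsigma\in\cS$ and $y_1,\ldots,y_\varsigma\geq0$, its joint Laplace transform is
\[
\psi_M(y_1,\ldots,y_\varsigma):=\E\,\e^{-\sum_{\ell}y_\ell M(I_\ell)} .
\]
Let $\theta\geq0$ and let $\pi$ be a distribution function on $[0,\infty)$, with Laplace transform $\phi$. The \emph{compound Poisson process} $A$ with intensity $\theta$ and multiplicity d.f.\ $\pi$ places independent masses of law $\pi$ at the points of an independent Poisson process of rate $\theta$. It satisfies
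\begin{equation}
\label{eq:CP}
\psi_A(y_1,\ldots,y_\varsigma)=\e^{-\theta\sum_\ell(1-\phi(y_\ell))|I_\ell|}.
\end{equation}

We say that $M_n$ \emph{converges in distribution} to $A$ if $(M_n(I_1),\ldots,M_n(I_\varsigma))$ converges in law to $(A(I_1),\ldots,A(I_\varsigma))$ for all disjoint $I_1,\ldots,I_\varsigma\in\cS$. We quote two standard facts. By the continuity theorem \cite[Theorem~5.3]{K02}, this convergence is equivalent to the pointwise convergence of all the transforms $\psi_{M_n}$ to $\psi_A$. If the $M_n$ are random Radon measures then, since $A$ has no fixed atoms, it is also equivalent to weak convergence with respect to the vague topology \cite[Theorem~4.2]{K86}.

\subsection{Marked point processes of rare events}

Fix $q\in\N_0$. Cut the set of exceedances between any two consecutive elements that are more than $q$ apart. The resulting sets are the \emph{clusters}; the last one may be infinite. The event
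\[
Q_{n,i}:=U_{n,i}\setminus\bigcup_{j=1}^qU_{n,i+j},
\]
called an \emph{escape} at time $i$, says that $i$ is the last element of a cluster. The \emph{mark} of a finite set $S$ of consecutive exceedances is
\[
m_n(S):=\begin{cases}
\sum_{i\in S}(X_i-u_{n,i}) & \text{(area over threshold, AOT)},\\
\max_{i\in S}(X_i-u_{n,i}) & \text{(peak over threshold, POT)},\\
\#S & \text{(rare events point process, REPP)},
\end{cases}
\]
with $m_n(\emptyset):=0$. We shall only use that
\begin{equation}
\label{eq:marks}
0=m_n(\emptyset)\leq m_n(S)\leq m_n(S')<\infty\qquad\text{for } S\subset S',
\end{equation}
so any other mark with this property is allowed. This covers the general marks considered in the remark that closes \cite[Section~2]{FFMV}.

\begin{definition}
For $I\in\cS$, let
\begin{equation}
\label{eq:MREPP}
\sA_n(I):=\sum_{C}m_n(C\cap I),\qquad A_n(I):=\sA_n(v_nI),
\end{equation}
where $C$ runs over the clusters. We call $A_n$ the \emph{marked rare events point process} (MREPP).
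\end{definition}

In the AOT and REPP cases, $A_n$ is a random measure. In the POT case, additivity can fail when an endpoint splits a cluster. For this reason we also consider the random measure $\hat A_n:=\sum_{C\text{ finite}}m_n(C)\,\delta_{(\max C)/v_n}$.

The conditions involve the mark of what remains of a cluster from time $i$ on. Put $Y_{n,i}:=m_n(C\cap[i,\infty))$ if $i$ lies in a finite cluster $C$, $Y_{n,i}:=\infty$ if $i$ lies in an infinite cluster, and $Y_{n,i}:=0$ if $i$ is not an exceedance. For $x\geq0$, let
\begin{equation}
\label{eq:events}
A_{n,i}(x):=\{Y_{n,i}>x,\ Y_{n,i+1}\leq x,\ \ldots,\ Y_{n,i+q}\leq x\}\subset U_{n,i}.
\end{equation}
These are the events so named in \cite{FFMV}. Indeed, the event $Q^{(\kappa)}_{q,n,i}$ of that paper says that $i$ is an exceedance with exactly $\kappa$ successors in its cluster, and $U^{(\infty)}_{q,n,i}$ says that it has infinitely many. Hence the event $B_{n,i}(x)$ defined there is $\{Y_{n,i}>x\}$.

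Each hypothesis below is required for every $H\in\N$, and the auxiliary sequences $\gamma_i$, $t_n^*$, $k_n$ may depend on $H$.

\begin{condition}[$\D_q(u_{n,i})^*$]
There are numbers $\gamma_i(n,t)$ such that, for all $n,t\in\N$, $i<Hn$, $x,x_1,\ldots,x_\varsigma\geq0$ and disjoint $I_1,\ldots,I_\varsigma\in\cS$ contained in $[i+t,\infty)$,
\[
\Big|\Cov\Big(\I_{A_{n,i}(x)},\ \prod_{\ell=1}^\varsigma\I_{\{\sA_n(I_\ell)\leq x_\ell\}}\Big)\Big|\leq\gamma_i(n,t),
\]
and there are $t_n^*\in\N$ with $t_n^*\bar F_{n,\max}(H)\to0$ and $\Gamma_n:=\sum_{i<Hn}\gamma_i(n,t_n^*)\to0$.
\end{condition}

Let $(k_n)$ be a sequence of positive integers with
\begin{equation}
\label{eq:kn}
k_n\to\infty\qquad\text{and}\qquad k_nt_n^*\bar F_{n,\max}(H)\to0 .
\end{equation}
Put $\cL_0:=0$ and $\cL_{k_n+1}:=Hn$. For $k=1,\ldots,k_n$, let $\cL_k\leq Hn$ be the largest integer with $\sum_{\cL_{k-1}\leq i<\cL_k}p_{n,i}\leq F^*_{H,n}/k_n$. The \emph{blocks} are the intervals $J_k:=[\cL_{k-1},\cL_k)$, for $k=1,\ldots,k_n+1$.

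\begin{condition}[$\D'_q(u_{n,i})^*$]
For some sequence $(k_n)$ satisfying \eqref{eq:kn},
\[
\Delta_n:=\sum_{k=1}^{k_n+1}\ \sum_{i,j\in J_k,\ i<j}\p(Q_{n,i}\cap U_{n,j})\to0 .
\]
\end{condition}

Two more hypotheses identify the limit. The multiplicity d.f.\ $\pi$ and the normalising constants $a_n>0$ are required to satisfy, for each $x\geq0$ and some $\eta_n(x)\to0$,
\begin{equation}
\label{eq:multiplicity}
\big|\p(A_{n,i}(x/a_n))-(1-\pi(x))\,\p(Q_{n,i})\big|\leq\eta_n(x)\,\p(Q_{n,i})\qquad\text{for all } i<Hn .
\end{equation}
The extremal index $\theta\in[0,1]$ is required to satisfy
\begin{equation}
\label{eq:EI}
k_n\max_{1\leq k\leq k_n}\Big|\sum_{i\in J_k}\big(\p(Q_{n,i})-\theta p_{n,i}\big)\Big|\to0 .
\end{equation}

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:levels}, and suppose that $\D_q(u_{n,i})^*$, $\D'_q(u_{n,i})^*$ and \eqref{eq:multiplicity} hold for some $q\in\N_0$ and a mark satisfying \eqref{eq:marks}.
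\begin{enumerate}
\item[(a)] For all disjoint $I_1,\ldots,I_\varsigma\in\cS$ and all $y_1,\ldots,y_\varsigma\geq0$,
\[
\psi_{a_nA_n}(y_1,\ldots,y_\varsigma)-\exp\Big(-\sum_{\ell=1}^\varsigma(1-\phi(y_\ell))\sum_{i\in v_nI_\ell}\p(Q_{n,i})\Big)\to0 .
\]
\item[(b)] If \eqref{eq:EI} also holds, then $a_nA_n$ and $a_n\hat A_n$ converge in distribution to the compound Poisson process with intensity $\theta$ and multiplicity d.f.\ $\pi$.
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem~2.1]{FFMV} without the hypothesis $U\!LC_q$. The next two remarks give the details of the comparison.

\begin{remark}[Two misprints]
The factor $k_n$ in \eqref{eq:EI} is present in \cite[(2.8)]{FFV17} but missing from \cite[(2.15)]{FFMV}. Without it the condition holds for every $\theta\in[0,1]$, because the sum is at most $F^*_{H,n}/k_n$ in absolute value, and so it cannot determine the intensity. Nothing is lost by restoring the factor, since part (a) does not use \eqref{eq:EI}. In fact, when $\pi(0)<1$, part (a) shows that the conclusion about $a_nA_n$ in (b) holds if and only if
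\begin{equation}
\label{eq:escapes}
\sum_{i<v_nb}\p(Q_{n,i})\to\theta b\qquad\text{for every } b>0 .
\end{equation}

Secondly, \cite{FFMV} describes and uses the POT process as the sum of the peaks of the clusters, which is \eqref{eq:MREPP}. However, the periods between successive escapes are printed there as $[i_k,i_{k+1})$, which detaches the last exceedance from its cluster. They should read $(i_k,i_{k+1}]$. This makes no difference in the AOT and REPP cases, or when $q=0$.
\end{remark}

\begin{remark}[The other hypotheses]
The limits in \eqref{eq:levels} are \cite[(2.2) and (2.3)]{FFMV}, the latter with $h_n=\lceil bn\rceil$. The requirement $n\gamma_i(n,t_n^*)\to0$, which is used there uniformly in $i$, gives $\Gamma_n\to0$. The factors $a_{n,i}$ of \cite{FFMV} are assumed to satisfy $\p(A_{n,i}(x/a_{n,i}))=\p(A_{n,i}(x/a_n))$, so \cite[(2.16)]{FFMV} gives \eqref{eq:multiplicity}. Finally, exceedances at times $i\geq Hn-q$ are ignored there when the events are defined. Our proof applies unchanged with that convention: erasing these exceedances only decreases the probabilities $\p(U_{n,i})$, and it does not affect $\sA_n$ or the escapes on $[0,(H-1)n)$, where all our intervals lie.
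\end{remark}

\section{Convergence of the marked point processes}
\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Fix the intervals $I_\ell$ and the numbers $y_\ell$. After adding intervals with $y_\ell=0$, we may suppose that $I_\ell=[b_{\ell-1},b_\ell)$, where $0=b_0<\cdots<b_\varsigma$. Fix an integer $H>1+b_\varsigma/\tau$ and take $n$ so large that $v_nb_\varsigma\leq(H-1)n$. We drop $n$ from $U_{n,i}$, $Q_{n,i}$, $p_{n,i}$ and write
\begin{gather*}
K_\ell:=v_nI_\ell,\qquad m:=a_nm_n,\qquad \sA:=a_n\sA_n,\qquad G_i(x):=A_{n,i}(x/a_n),\\
t:=t_n^*,\qquad \bar F:=\bar F_{n,\max}(H),\qquad F^*:=F^*_{H,n}.
\end{gather*}

\subsection{The blocks}

Every block satisfies
\begin{equation}
\label{eq:mass}
\sum_{i\in J_k}p_i\leq\mu_n:=\frac{F^*}{k_n}+k_n\bar F,
\end{equation}
and $\mu_n\to0$ by \eqref{eq:kn}. For $k\leq k_n$ the inequality holds by definition. If $J_{k_n+1}$ is not empty then, by maximality, the sum over each of the other blocks exceeds $F^*/k_n-\bar F$, which leaves at most $k_n\bar F$ for the last one.

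We call the non-empty sets $J_k\cap K_\ell$ \emph{pieces}. They partition $[0,v_nb_\varsigma)$ into at most $k_n+\varsigma$ intervals. For a piece $J$ and a real number $s\leq Hn$, let
\[
D_J:=\sum_{i,j\in J,\ i<j}\I_{Q_i\cap U_j},\qquad N_s:=\sum_{s-q\leq i<s}\I_{U_i}.
\]
Then $\sum_J\E D_J\leq\Delta_n$ and $\E N_s\leq q\bar F$. These variables control the clusters as follows.
\begin{enumerate}
\item[(i)] At most $1+D_J$ clusters meet $J$. Indeed, each of them except the last ends with an escape in $J$ that is followed by an exceedance in $J$.
\item[(ii)] If $N_s=0$, then no cluster meets both $[0,s)$ and $[s,\infty)$, since consecutive elements of a cluster are at most $q$ apart.
\end{enumerate}

\subsection{A recursion for the Laplace transform}

For $i\in K_\ell$ and $s\geq0$, define
\[
W_i:=\int_0^\infty y_\ell\e^{-y_\ell x}\,\I_{G_i(x)}\,dx,\qquad
Z_s:=\exp\Big(-\sum_{\ell=1}^\varsigma y_\ell\,\sA\big(K_\ell\cap[s,\infty)\big)\Big).
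\]
Thus $0\leq W_i\leq\I_{U_i}$ and $0\leq Z_s\leq1$. Moreover, $\E Z_0=\psi_{a_nA_n}(y_1,\ldots,y_\varsigma)$ and $Z_{v_nb_\varsigma}=1$. The following lemma holds for every realisation and is the heart of the proof.

\begin{lemma}
\label{lem:pathwise}
Let $J=[s,s')$ be a piece and let $V_J:=\sum_{i\in J}W_i$. Then
\[
\big|Z_s-(1-V_J)Z_{s'}\big|\leq2D_J+N_{s'}.
\]
\end{lemma}

\begin{proof}
Let $J\subset K_\ell$ and $y:=y_\ell$. Consider a cluster $C$ and $i\in C\cap J$. The exceedances among $i+1,\ldots,i+q$ all belong to $C$, and they include the successor of $i$ in $C$ if there is one. If $C$ is infinite, that successor $i'$ has $Y_{n,i'}=\infty$, so $G_i(x)$ never occurs and $W_i=0$. If $C$ is finite then, by \eqref{eq:marks} and \eqref{eq:events},
\[
G_i(x)\text{ occurs}\iff m\big(C\cap(i,\infty)\big)\leq x<m\big(C\cap[i,\infty)\big).
\]
Hence $W_i=\e^{-ym(C\cap(i,\infty))}-\e^{-ym(C\cap[i,\infty))}$, and the sum over $C\cap J$ telescopes:
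\begin{equation}
\label{eq:telescope}
\sum_{i\in C\cap J}W_i=\e^{-ym(C\cap[s',\infty))}-\e^{-ym(C\cap[s,\infty))}.
\end{equation}
In particular, each cluster contributes at most $1$ to $V_J$. By (i), $0\leq V_J\leq1+D_J$, so $(1-V_J)Z_{s'}\in[-D_J,1]$. As $Z_s\in[0,1]$, the left side of the desired inequality is at most $1+D_J$. This proves the lemma unless $D_J=N_{s'}=0$.

Suppose that $D_J=N_{s'}=0$. If no cluster meets $J$, then $V_J=0$ and $Z_s=Z_{s'}$. Otherwise exactly one cluster $C$ meets $J$, by (i), and $C\subset[0,s')$, by (ii). Then \eqref{eq:telescope} gives $1-V_J=\e^{-ym(C\cap J)}$, while \eqref{eq:MREPP} gives $Z_s=\e^{-ym(C\cap J)}Z_{s'}$. In both cases the left side is $0$.
\end{proof}

We now take expectations and solve the resulting recursion.

\begin{proposition}
\label{prop:estimate}
We have
\[
\Big|\E Z_0-\exp\Big(-\sum_{i<v_nb_\varsigma}\E W_i\Big)\Big|\leq2\Delta_n+\Gamma_n+(k_n+\varsigma)(q+t)\bar F+\mu_nF^* .
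\]
\end{proposition}

\begin{proof}
Let $J=[s,s')$ be a piece. For $y>0$ and $z\geq0$ we have $\e^{-yz}=\int_0^\infty y\e^{-yx}\I_{\{z\leq x\}}\,dx$. Apply this to each factor of $Z_{s'}$, omitting the trivial factors in which $y_\ell=0$ or the interval is empty. It shows that $Z_{s'}$ is an average, over $(x_\ell)$ and with respect to a probability measure, of the products $\prod_\ell\I_{\{\sA(K_\ell\cap[s',\infty))\leq x_\ell\}}$. Likewise, $W_i$ is either $0$ or an average of the indicators $\I_{G_i(x)}$. By Fubini's theorem and $\D_q(u_{n,i})^*$,
\[
|\Cov(W_i,Z_{s'})|\leq\gamma_i(n,t)\qquad\text{for } i\in J \text{ with } i+t\leq s'.
\]
There are at most $t$ other times $i$ in $J$, and for these $|\Cov(W_i,Z_{s'})|\leq\E W_i\leq\bar F$.

Put $c_J:=\E V_J$. By \eqref{eq:mass}, $0\leq c_J\leq\sum_{i\in J}p_i\leq\mu_n$, so $|\e^{-c_J}-(1-c_J)|\leq c_J^2\leq\mu_nc_J$. Taking expectations in Lemma~\ref{lem:pathwise}, we obtain
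\[
\big|\E Z_s-\e^{-c_J}\,\E Z_{s'}\big|\leq2\,\E D_J+\sum_{i\in J}\gamma_i(n,t)+(q+t)\bar F+\mu_nc_J .
\]
Let $g(s):=\exp(-\sum_{i<s}\E W_i)\,\E Z_s$. Then $|g(s)-g(s')|$ is at most the left side of this inequality. Summing over the pieces, and using $\sum_Jc_J\leq F^*$, gives the stated bound for $|g(0)-g(v_nb_\varsigma)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The bound in Proposition~\ref{prop:estimate} tends to $0$, by the two dependence conditions, \eqref{eq:kn} and $F^*\to H\tau$. It remains to evaluate the exponent. Since $\int_0^\infty y\e^{-yx}(1-\pi(x))\,dx=1-\phi(y)$, we have
\[
\sum_{i\in K_\ell}\E W_i-(1-\phi(y_\ell))\sum_{i\in K_\ell}\p(Q_i)
=\int_0^\infty y_\ell\e^{-y_\ell x}\sum_{i\in K_\ell}\Big(\p(G_i(x))-(1-\pi(x))\p(Q_i)\Big)dx .
\]
The sum under the integral is at most $F^*$ in absolute value, because $G_i(x)$ and $Q_i$ are contained in $U_i$. By \eqref{eq:multiplicity}, it tends to $0$ for each $x$. So the integral tends to $0$ by dominated convergence, and (a) follows.

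(b) Each interval $[0,v_nb_\ell)$ consists of some of the blocks $J_1,\ldots,J_{k_n}$ and a subset of one more block. As $|\p(Q_i)-\theta p_i|\leq p_i$, it follows from \eqref{eq:EI} and \eqref{eq:mass} that
\[
\Big|\sum_{i<v_nb_\ell}\big(\p(Q_i)-\theta p_i\big)\Big|\leq o(1)+\mu_n\to0 .
\]
With \eqref{eq:clock}, this gives $\sum_{i\in K_\ell}\p(Q_i)\to\theta|I_\ell|$. By (a), $\psi_{a_nA_n}$ converges to \eqref{eq:CP}, so $a_nA_n$ converges in distribution to $A$. Finally, by (ii), $\hat A_n(I_\ell)=A_n(I_\ell)$ for all $\ell$ unless one of $N_{v_nb_1},\ldots,N_{v_nb_\varsigma}$ is positive. This has probability at most $\varsigma q\bar F\to0$, so $a_n\hat A_n$ has the same limit.
\end{proof}

\end{document}
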